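\documentclass[a4paper,11pt]{article}
\usepackage[top=2.5cm,bottom=2.5cm,left=2.2cm,right=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\df}{def}
\newcommand{\hP}{\widehat P}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\setlist[enumerate]{itemsep=2pt,topsep=4pt,label=\textup{(\roman*)}}

\title{\bfseries Counting cliques in $1$-planar graphs of given connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Lian proved that an optimal $1$-planar graph on $n\ge14$ vertices has at most $6n-22$ triangles, $4n-29$ copies of $K_4$ and $n-14$ copies of $K_5$. We refine these bounds and replace optimality by the weaker hypothesis of $4$-connectivity. First, a $4$-connected $1$-planar graph with $n\ge9$ vertices and $k$ copies of $K_5$ has at most $(27n+3k-66)/5$ triangles and $(12n+8k-31)/5$ copies of $K_4$. For every $k$, the integer parts of these bounds are attained by infinitely many optimal graphs. Second, we find the exact maximum numbers of copies of $K_3$, $K_4$ and $K_5$ in $1$-planar graphs of connectivity $4$ or $5$ for all $n\ge9$, and of connectivity $6$ for all $n\ge19$. This answers a question of Huang and Zhang for these orders. Third, we find the exact maxima over all $K_6$-free $1$-planar graphs with $n\ge9$ vertices.
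\end{abstract}

\noindent\textbf{MSC(2020):} 05C10, 05C35, 05C40

\section{Introduction}
\subsection{Background}

Graphs are finite and simple unless they are called multigraphs. We write $N(G,H)$ for the number of copies of $H$ in $G$, and $G\vee H$ for the join of $G$ and $H$. The \emph{connectivity} of $G$ is the largest $r$ for which $G$ is $r$-connected. A \emph{$4$-tree} is built from $K_4$ by repeatedly adding a vertex whose neighbourhood is a copy of $K_4$. A $4$-tree on $n$ vertices has $6n-20$ triangles, $4n-15$ copies of $K_4$ and $n-4$ copies of $K_5$.

Following Ringel~\cite{Ri}, a graph is called \emph{$1$-planar} if it can be drawn in the plane so that no edge is crossed twice. Such a graph on $n\ge3$ vertices has at most $4n-8$ edges, and it is \emph{optimal} if equality holds. The optimal graphs are the graphs $\widehat Q$ that arise from a $3$-connected plane quadrangulation $Q$ by inserting both diagonals of each face~\cite{BSW}. All of them are $4$-connected.

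A planar graph on $n\ge3$ vertices has at most $3n-8$ triangles~\cite{HS} and at most $n-3$ copies of $K_4$~\cite{AC,Wo}. Equality holds for the \emph{Apollonian networks}, which are built from a triangle by repeatedly inserting a vertex of degree three into a face. Gollin, Hendrey, Methuku, Tompkins and Zhang~\cite{GHMTZ} solved the corresponding problems for $1$-planar graphs. Apart from small cases, their extremal graphs contain $K_6$ and have connectivity at most three. They asked for the maxima over optimal $1$-planar graphs, and Li and Lian found them.

\begin{theorem}[Li and Lian~\cite{LL}]\label{thm:LL}
For $n\ge14$, the maximum numbers of copies of $K_3$, $K_4$ and $K_5$ in an optimal $1$-planar graph on $n$ vertices are $6n-22$, $4n-29$ and $n-14$.
\end{theorem}

They also described the extremal graphs. The number $s_3(Q)$ of $3$-separators of $Q$ satisfies $N(\widehat Q,K_3)=4n-8+s_3(Q)$~\cite{LL}, so the first bound says that $s_3(Q)\le2n-14$.

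Huang and Zhang~\cite{HZ} showed that a $7$-connected $1$-planar graph has at most $4n-16$ triangles and $n-6$ copies of $K_4$, and that a $6$-connected one is $K_5$-free. For $4$-connected graphs with $n\ge7$, they noted that \cite[Corollary~5.3]{GHMTZ} gives the upper bounds $6n-14$, $4n-9$ and $n-2$. They left the following problem open.

\begin{question}[\cite{HZ}]\label{q}
For $r\in\{4,5,6\}$ and $t\in\{3,4,5\}$, what is the sharp upper bound on $N(G,K_t)$ for $1$-planar graphs $G$ of order $n$ and connectivity $r$?
\end{question}

\subsection{Main results}

Our first result strengthens the upper bounds of Theorem~\ref{thm:LL} and does not require optimality.

\begin{theorem}\label{thm:trade}
Let $G$ be a $4$-connected $1$-planar graph with $n\ge9$ vertices and exactly $k$ copies of $K_5$. Then
\[
N(G,K_3)\le\fl{\frac{27n+3k-66}{5}},\qquad
N(G,K_4)\le\fl{\frac{12n+8k-31}{5}}.
\]
For all integers $k\ge0$ and $c\ge2$, both bounds are attained by an optimal $1$-planar graph with $n=5c+k+4$. For $k=0$, the same holds with $n=5c+3$.
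\end{theorem}

An optimal graph with $n\ge14$ has $k\le n-14$ (Lemma~\ref{lem:free} gives a short proof). Substituting this value returns the bounds $6n-22$ and $4n-29$. In terms of quadrangulations, $s_3(Q)\le2n-14$ is refined to
\[
s_3(Q)\le\fl{\bigl(7n+3N(\widehat Q,K_5)-26\bigr)/5}.
\]

For $n\ge7$, take a path $x_0x_1\cdots x_{n-3}$, add all edges $x_ix_{i+2}$ and the edge $x_0x_{n-3}$, and let $D_n$ be the join of this graph with $K_2$. Zhang, Wang and Wang showed that $D_n$ maximizes the spectral radius among $1$-planar graphs of large order; see~\cite{XC}. Our second result answers Question~\ref{q}.

\begin{theorem}\label{thm:conn}
The maximum of $N(G,K_t)$ over the $1$-planar graphs $G$ of order $n$ and connectivity $r$ is given in the following table, where $n\ge9$ if $r\in\{4,5\}$ and $n\ge19$ if $r=6$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lccc}
\toprule
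 & $K_3$ & $K_4$ & $K_5$\\
\midrule
$r=4$ & $6n-20$ & $4n-15$ & $n-4$\\
$r=5$ & $6n-18$ & $4n-14$ & $n-4$\\
$r=6$, $n\equiv0\pmod3$ & $\fl{(47n-129)/9}$ & $\fl{(20n-75)/9}$ & $0$\\
$r=6$, $n\equiv1\pmod3$ & $\fl{(47n-125)/9}$ & $\fl{(20n-71)/9}$ & $0$\\
$r=6$, $n\equiv2\pmod3$ & $\fl{(47n-112)/9}$ & $\fl{(20n-49)/9}$ & $0$\\
\bottomrule
\end{tabular}
\end{center}
Moreover, the following hold.
\begin{enumerate}
\item The values for $r=5$ are the maxima over all $4$-connected $1$-planar graphs. In this class, $D_n$ is the only extremal graph for $K_3$ and for $K_4$. The extremal graphs for $K_5$ are $D_n$ and the $1$-planar $4$-trees.
\item The values for $r=6$ are the maxima over all $6$-connected $1$-planar graphs, and they are attained by optimal graphs.
\end{enumerate}
\end{theorem}

In particular, $s_3(Q)\le(11n-40)/9$ if $n\ge19$ and $Q$ has no separating $4$-cycle. A $4$-connected $1$-planar graph on at least seven vertices is $K_6$-free, and our last result assumes only this property.

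\begin{theorem}\label{thm:K6}
For $n\ge9$, the maximum numbers of copies of $K_3$, $K_4$ and $K_5$ in a $K_6$-free $1$-planar graph on $n$ vertices are $6n-17$, $4n-12$ and $n-3$ if $n\equiv3\pmod4$, and $6n-18$, $4n-14$ and $n-4$ otherwise.
\end{theorem}

\noindent\textbf{Methods and organization.}
We use two ideas of Gollin et al.~\cite{GHMTZ}: deleting crossed edges that lie in few triangles, and the fact that disjoint triangles cross an even number of times. The new point is to determine what remains when one deletes only crossed edges whose common neighbourhood is a clique. In the remaining graph, two separating triangles can cross only if each surrounds a single vertex. We then cut along the other separating triangles, much as in the atom decomposition of~\cite{LL}. SPQR trees are not needed.

Section~\ref{sec:pre} contains the preliminaries, and Section~\ref{sec:trade} proves Theorem~\ref{thm:trade}. Section~\ref{sec:45} treats connectivity four and five and proves Theorem~\ref{thm:K6}. Section~\ref{sec:6} treats connectivity six.

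\section{Preliminaries}\label{sec:pre}
\subsection{Frames and some notation}

All drawings are on the sphere. Let $P$ be a simple plane graph with $n\ge4$ vertices whose faces are bounded by cycles of length three or four. Its $4$-faces are called \emph{kites}, and $\hP$ is obtained by drawing both \emph{diagonals} in every kite. We call $P$ a \emph{frame} if $\hP$ is simple.

In a frame, adjacency, triangles and cliques refer to $\hP$, while \emph{$P$-neighbours} are neighbours in $P$. A vertex is \emph{cubic} if it has exactly three $P$-neighbours. A cycle of $P$ is \emph{separating} if there are vertices on both of its sides. A triangle of $\hP$ is \emph{facial} if its vertices lie on one face of $P$. An \emph{apex} of a kite is a further vertex adjacent to all four of its vertices.

Let $q$ and $\tau$ be the numbers of kites and triangular faces of $P$. We abbreviate $N(G,K_t)$ to $k_t(G)$, or to $k_t$ when $G=\hP$. The following facts will often be used without mention.
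\begin{enumerate}[label=\textup{(F\arabic*)}]
\item Since $\hP$ is simple, the ends of a diagonal lie on only one common face, and $P$ has minimum degree at least three.
\item By Euler's formula, $2q+\tau=2n-4$ and $|E(\hP)|=3n-6+q=4n-8-\tau/2$.
\item There are $4q+\tau$ facial triangles, each containing at most one diagonal. Two edges of $P$ in a facial triangle are consecutive in $P$ around their common end.
\item A triangle is non-facial if and only if it has vertices on both sides. To see this, extend it to a triangulation by choosing one diagonal in each kite.
\item Every $K_5$ contains the vertex set of exactly one kite. Indeed, two of its edges cross, and two kites cannot share three vertices by (F1).
\end{enumerate}
A nonempty set of faces \emph{closes up} if each edge on one of them lies on two of them. In that case $P$ has no other faces.

The next lemma is a version of the rich drawings of~\cite{GHMTZ}; see also~\cite{ABK}.

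\begin{lemma}\label{lem:frame}
Every $3$-connected $1$-planar graph $G$ is a spanning subgraph of $\hP$ for some frame $P$.
\end{lemma}

\begin{proof}
Take a $1$-planar drawing in which adjacent edges do not cross. Closely surround each crossing pair of edges by a new uncrossed $4$-cycle through their four ends, and delete all crossed edges. The resulting loopless plane multigraph is $2$-connected, because $G$ is. Remove the faces of length two by deleting edges, and triangulate the faces of length at least five. We obtain a plane multigraph $P$ on $V(G)$ whose faces are bounded by $3$- and $4$-cycles, such that the ends of each edge of $G$ lie on a common face. Choose such a $P$ with as few $4$-faces as possible.

Two parallel edges of $P$ would have vertices on both sides, so their ends would separate $G$. Hence $P$ is simple. Suppose that the diagonal $uv$ of a face $ufvg$ is parallel to another edge of $\hP$. Then $u$ and $v$ lie on another common face, and $P+fg$ contradicts the choice of $P$.
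\end{proof}

\begin{lemma}\label{lem:conn}
Let $P$ be a frame on $n$ vertices.
\begin{enumerate}
\item For $r<n$, the graph $\hP$ is $r$-connected if and only if $P$ has no separating cycle of length less than $r$.
\item If $\hP$ is $5$-connected, then every non-facial triangle contains at least two diagonals.
\item If $\hP$ is $6$-connected and $n\ge8$, then every non-facial triangle consists of three diagonals, and no kite has an apex.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The vertices of a separating cycle of $P$ separate $\hP$. Conversely, let $x,y$ lie in different components of $\hP-S$. Colour a face of $P$ black if it contains a vertex of the component of $x$, and white otherwise. The edges between black and white faces have both ends in $S$ and form an edge-disjoint union of cycles. All faces at $x$ are black and all faces at $y$ are white. By parity, one of these cycles separates $x$ from $y$.

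(ii), (iii) Suppose that a non-facial triangle contains $j$ diagonals and has more than $j$ vertices on one side. Delete its vertices, and the ends on that side of the $j$ edges crossing it. This disconnects $\hP$ and removes at most $3+j$ vertices. Such a side exists if $j\le1$ and $n\ge6$, and if $j\le2$ and $n\ge8$. This proves the claims on triangles.

Now let $w$ be an apex of a kite $abcd$ in case (iii). The triangles $wac$ and $wbd$ are non-facial, so $wa$ and $wb$ are diagonals. Then $wab$ contains exactly two diagonals, which is impossible.
\end{proof}

\subsection{Kites and some basic properties}

For a diagonal $e$, let $A(e)$ be the set of common neighbours of its ends that are not on its kite. If $e,e'$ are the diagonals of a kite, then $A(e)\cap A(e')$ is its set of apexes.

A \emph{domino} is a pair of kites $ufvg$ and $ufzz'$ with $z\in A(uv)$ and $z'\in A(fg)$. Its six vertices are distinct, and $gvzz'$ is a $4$-cycle of $\hP$. The domino is \emph{tight} if $u$ and $f$ are cubic. By (F3), this holds when the triangles $guz'$ and $vfz$ are facial. In particular, every domino is tight if $\hP$ is $5$-connected.

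\begin{lemma}\label{lem:cross}
Let $e,e'$ be the diagonals of a kite, and let $z\in A(e)$ and $z'\in A(e')$ be distinct. Then the kite can be labelled $ufvg$, with $e=uv$ and $e'=fg$, so that $ufzz'$ is a kite. The two kites form a domino.
\end{lemma}

\begin{proof}
The triangle formed by $e$ and $z$ and the triangle formed by $e'$ and $z'$ are vertex-disjoint, so they cross an even number of times. The edges $e$ and $e'$ cross each other and nothing else. Hence an edge $zu$ with $u\in e$ crosses an edge $z'f$ with $f\in e'$. These are the diagonals of a kite $ufzz'$.
\end{proof}

Thus two apexes of a kite are adjacent, and they yield a $K_6$. If $\hP$ is $K_6$-free, it follows from (F5) that
\[
\nu:=q-k_5
\]
is the number of kites without an apex.

\begin{lemma}\label{lem:K6}
If a frame $P$ has no separating $3$-cycle, then $\hP$ is $K_6$-free or $\hP\cong K_6$. In the latter case $\tau=2$.
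\end{lemma}

\begin{proof}
A copy of $K_6$ contains a kite with two apexes $w,w'$. Lemma~\ref{lem:cross} with $(z,z')=(w,w')$ gives kites $ufvg$ and $ufww'$. Apply it again with $(z,z')=(w',w)$. As $w'u$ and $wf$ are uncrossed, this gives the kite $vgw'w$. The three kites form an annulus bounded by the $3$-cycles $ugw'$ and $fvw$ of $P$. Neither is separating, so both bound faces.
\end{proof}

\begin{lemma}\label{lem:disc}
Let $D$ be a closed disc bounded by a separating $4$-cycle of a frame $P$. The number of triangular faces in $D$ is even. If it is zero, then $D$ contains at least five kites without an apex.
\end{lemma}

\begin{proof}
The first claim follows by summing the face lengths. For the second, we may assume that $D$ is minimal under inclusion. The graph $P\cap D$ is bipartite. Let $S$ be its set of interior vertices. By Euler's formula, $D$ contains $|S|+1$ faces, and $2|S|$ edges of $P$ meet $S$. Since all degrees are at least three, $P[S]$ has at least $|S|$ edges and so contains a cycle. Hence $|S|\ge4$, and $D$ contains at least five kites.

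Suppose that a kite $ufvg$ in $D$ has an apex $w$. The kite has a vertex in $S$, so $w\in D$. We may assume that $w$ is in the colour class of $u$ and $v$. An edge between opposite classes of $P\cap D$ is not a diagonal inside $D$, and if both its ends are on the boundary, then it is a boundary edge. So $wf$ and $wg$ belong to $P\cap D$.

Thus $P\cap D$ contains a $K_{2,3}$ with classes $\{f,g\}$ and $\{u,v,w\}$. One of its two regions other than the kite lies in $D$. This region is not a face by (F1), and it contains no chord of $P$, so it has an interior vertex. This contradicts the minimality of $D$.
\end{proof}

\section{Proof of Theorem~\ref{thm:trade}}\label{sec:trade}

For a frame $P$, set
\[
\psi_3:=k_3-(3n-8)-2q-k_5,\qquad \psi_4:=k_4-(n-3)-q-2k_5 .
\]
If $\sigma$ is the number of non-facial triangles, then (F2) and (F3) give $\psi_3=\sigma-(n-4)-k_5$.

\subsection{Tame frames}\label{sec:tame}

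A frame is \emph{tame} if no kite has an apex and every domino is tight. A non-facial triangle is \emph{trivial} if its vertices are the $P$-neighbours of a cubic vertex, and \emph{essential} otherwise.

\begin{lemma}\label{lem:tame}
Let $P$ be a tame frame.
\begin{enumerate}
\item If two non-facial triangles have crossing edges, then both are trivial.
\item No essential triangle contains a cubic vertex.
\item If $ufvg$ is a kite and $u,f$ are cubic, then the other face at $uf$ is a kite $ufzz'$, and $gvzz'$ is an induced $4$-cycle of $\hP$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write the triangles as $uvz$ and $fgz'$, where $uv$ crosses $fg$. There is no apex, so $z\ne z'$. With the labelling of Lemma~\ref{lem:cross}, the triangles are the $P$-neighbourhoods of the cubic vertices $f$ and $u$.

(ii) Let a non-facial triangle contain a cubic vertex $u$. Any two edges of $P$ at $u$ lie on a common face, so the triangle contains the diagonal $uv$ of some kite $ufvg$. The $P$-neighbours of $u$ form a non-facial triangle containing $fg$, and (i) applies.

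(iii) Let $z$ and $z'$ be the third $P$-neighbours of $f$ and $u$. Then $z\in A(uv)$ and $z'\in A(fg)$. Neither is an apex, so $z\ne z'$ and $gz,vz'\notin E(\hP)$. The other face at $uf$ contains the path $z'ufz$.
\end{proof}

Let $P$ be tame, with $s-1$ essential triangles and $b$ non-cubic vertices. By Lemma~\ref{lem:tame}(i), some triangulation $T$ with $P\subseteq T\subseteq\hP$ contains all essential triangles. Cut $T$ along them one at a time, keeping a copy of the triangle on each side. This gives $s$ triangulations $T_1,\dots,T_s$, called the \emph{parts}. A face of a part is either a face of $T$, or a \emph{hole} bounded by an essential triangle.

Let $T_i$ have $v_i$ vertices and $d_i$ holes, and let $b_i$ of its vertices be non-cubic in $P$. Using Lemma~\ref{lem:tame}(ii) for the last sum, we get
\begin{equation}\label{eq:sums}
\sum_i v_i=n+3(s-1),\qquad \sum_i d_i=2(s-1),\qquad \sum_i b_i=b+3(s-1).
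\end{equation}
There are at most $n-b$ trivial triangles, so
\begin{equation}\label{eq:Psi}
\psi_3\le\Psi:=3-b+s=\sum_i(4-b_i).
\end{equation}

\begin{lemma}\label{lem:leaf}
Let $P$ be tame and $s\ge2$. Then $b_i\ge3$ for all $i$. If $b_i=3$, then $d_i=1$, $v_i\ge7$, and there are three kites each of which is the union of two faces of $T_i$.
\end{lemma}

\begin{proof}
Every part has a hole, and its three vertices are non-cubic. Let $b_i=3$. Then there is only one hole, and the set $S$ of the other vertices of $T_i$ consists of cubic vertices. Put $m=|E(P[S])|$. Of the $3|S|$ edges of $T_i$ meeting $S$, exactly $3|S|-m$ belong to $P$. The other $m$ are diagonals, and their kites are unions of two faces of $T_i$.

If $m=0$, the boundary of the hole is trivial, a contradiction. So one such kite exists. Neither of its diagonals lies on the boundary of the hole, so each has an end in $S$. We may therefore label the kite $ufvg$ with $u,f\in S$. Lemma~\ref{lem:tame}(iii) gives an induced $4$-cycle of $P$-neighbours of $u$ and $f$. At most two of its vertices lie on the hole, so at least two lie in $S$. Hence $|S|\ge4$ and $m\ge3$.
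\end{proof}

\begin{lemma}\label{lem:tamebound}
If $P$ is a tame frame other than the cube, then $\psi_3\le2q/5$ and $\psi_3\le\max\{2,q/3\}$.
\end{lemma}

\begin{proof}
If $s\ge2$, then $\psi_3\le q/3$ by \eqref{eq:Psi} and Lemma~\ref{lem:leaf}. So let $s=1$, in which case $\psi_3\le4-b$. We may assume that $\psi_3\ge1$, so $b\le3$ and $\sigma>n-4$. A triangulation has at most $n-4$ non-facial triangles~\cite{HS}. Hence two non-facial triangles have crossing edges, and $P$ has a domino.

Suppose first that some kite has four cubic vertices. Their third $P$-neighbours are distinct, since a repeated one would be an apex. By Lemma~\ref{lem:tame}(iii), the four adjacent faces are kites, and these four neighbours form a $4$-cycle of $P$. If three of them are cubic, this cycle bounds a face and $P$ is the cube. Hence $b\ge2$. Thus $\psi_3\le2$ and $q\ge5$, as required.

Now suppose that every kite has a non-cubic vertex, and take a domino $ufvg$, $ufzz'$. One of $g,v$ and one of $z,z'$ is non-cubic, so $b\ge2$. As $b\le3$, we may assume by symmetry that $g$ is cubic and $v$ is not. By Lemma~\ref{lem:tame}(iii), the third face at $u$ is a kite $guz'x$. So $q\ge3$, which suffices if $b=3$.

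Let $b=2$. The kites $ufzz'$ and $guz'x$ avoid $v$ and share only $u$ and $z'$. So the second non-cubic vertex is $z'$, and $x,z$ are cubic. Lemma~\ref{lem:tame}(iii), applied to $gx$ and $fz$, shows that all three faces at $g$ and all three faces at $f$ are kites. Only one face contains both $f$ and $g$, so $q\ge5$.
\end{proof}

\subsection{Reduction to tame frames}

A diagonal $e$ is \emph{removable} if every vertex of $A(e)$ is an apex of its kite. This includes the case $A(e)=\emptyset$.

\begin{lemma}\label{lem:irr}
A frame with no separating $3$-cycle and no removable diagonal is tame.
\end{lemma}

\begin{proof}
Let $ufvg$, $ufzz'$ be a domino, and suppose that $guz'$ is non-facial. Since $P$ has no separating $3$-cycle, $gz'$ is a diagonal. Let $xy$ cross it. Then $u\notin\{x,y\}$ because $guz'$ is non-facial, and $f\notin\{x,y\}$ because $fg\notin E(P)$. Hence $u,f\in A(gz')$.

As $xy$ is not removable, there is a vertex $w\in A(xy)\setminus A(gz')$, and $w\notin\{u,f\}$. By Lemma~\ref{lem:cross}, one of $fg,fz'$ crosses one of $wx,wy$. But $fg$ and $fz'$ are crossed only by $uv$ and $uz$, and $u\notin\{w,x,y\}$. This contradiction shows that $guz'$ is facial. By symmetry so is $vfz$, and the domino is tight.

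Next suppose that a kite with diagonals $e,e'$ has an apex $w$. Choose $z\in A(e)$ and $z'\in A(e')$ that are not apexes. Then $z,z',w$ are distinct, and we obtain a tight domino $ufvg$, $ufzz'$. Since $w$ is adjacent to $u$ and $f$, the third faces at these vertices are the kites $guz'w$ and $vfzw$. Now $gvw$ and $zz'w$ are $3$-cycles of $P$, so they bound faces. These six faces close up. In the resulting frame $A(gz')=\{f\}$, and $f$ is an apex of $guz'w$. So $gz'$ is removable, a contradiction.
\end{proof}

\begin{proposition}\label{prop:key}
Let $P$ be a frame other than the cube such that $\hP$ is $K_6$-free. Then
\[
\psi_4\le\psi_3\le\tfrac25\nu .
\]
\end{proposition}

\begin{proof}
We use induction on $|E(\hP)|$. If $P$ has a separating $3$-cycle, cut along it. This gives two frames with triangular faces, and each of $\psi_3,\psi_4,\nu$ is the sum of its values on them. So assume that $P$ has no such cycle.

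For a diagonal $e$, we have $\hP-e=\widehat{P'}$, where $P'$ is obtained by adding to $P$ the diagonal that crosses $e$. The frame $P'$ is not the cube. Suppose that $e$ is removable. If $A(e)=\emptyset$, deleting $e$ lowers $(q,k_3,k_4,k_5)$ by $(1,2,1,0)$. Otherwise $A(e)$ consists of one apex, and the decrease is $(1,3,3,1)$. In both cases $\psi_3$ and $\psi_4$ are unchanged and $\nu$ does not increase, so we are done by induction.

By Lemma~\ref{lem:irr}, we may now assume that $P$ is tame and that every $A(e)$ is nonempty. Then $\nu=q$, and Lemma~\ref{lem:tamebound} gives $\psi_3\le2\nu/5$. It remains to prove that $\psi_4\le\psi_3$. If $q=0$, this follows from $k_3=2n-4$ and $k_4\le1$. If some diagonal $e$ has $|A(e)|=1$, then $e$ lies in three triangles and at most two copies of $K_4$. Deleting it lowers $\psi_3$ by one and $\psi_4$ by at most one, and induction applies.

Otherwise $q>0$ and $|A(e)|\ge2$ for every diagonal $e$. Let $ufvg$ be a kite. By Lemma~\ref{lem:cross} and tameness, for each $z\in A(uv)$ the set $\{u,v,z\}$ is the $P$-neighbourhood of $f$ or of $g$. So $f$ and $g$ are cubic, and likewise $u$ and $v$. By Lemma~\ref{lem:tame}(iii), every face next to a kite is a kite. Hence $P$ is a cubic quadrangulation, that is, the cube.
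\end{proof}

\subsection{The bounds and their sharpness}

If $\tau=0$, then $P$ is bipartite, and $\hP$ is $K_6$-free by Lemma~\ref{lem:K6}.

\begin{lemma}\label{lem:free}
Let $P$ be a frame with $\tau=0$ and $k_5>0$. Then some diagonal $e$ has $A(e)=\emptyset$, and $k_5\le n-14$.
\end{lemma}

\begin{proof}
Consider a kite $K=ufvg$ and a further vertex $w$ that is a $P$-neighbour of $f$ and $g$. The resulting $K_{2,3}$ divides the sphere into $K$ and two closed discs $D_u$ and $D_v$, bounded by $fugw$ and $fvgw$. Call these discs \emph{wings} of $K$. By (F1) they are not faces, so their boundaries are separating $4$-cycles.

All neighbours of $u$ other than $v$ lie in $D_u$, and symmetrically for $v$. Hence $A(uv)\subseteq\{w\}$. Suppose that $w\in A(uv)$. As $P$ is bipartite, $uw$ is a diagonal of a kite $K'\subseteq D_u$. One of $f,g$ is not on $K'$ and is a $P$-neighbour of $u$ and $w$. So $K'$ has a wing properly contained in $D_u$. Repeating this argument, we find in $D_u$ a kite with a diagonal $e$ satisfying $A(e)=\emptyset$, together with a wing of that kite. By Lemma~\ref{lem:disc}, $D_u$ contains at least six kites without an apex. The same holds for $D_v$.

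A kite with an apex $w$ is in this situation, after labelling it so that $u,v,w$ are in the same colour class. Hence $\nu\ge12$, and $k_5=n-2-\nu\le n-14$.
\end{proof}

The next lemma lets us pass from $\hP$ to its subgraphs.

\begin{lemma}\label{lem:link}
Let $P$ be a frame with $n\ge8$ and no separating $3$-cycle. The common neighbours of any triangle $abc$ induce a forest with at most five edges.
\end{lemma}

\begin{proof}
Let $L$ be the induced graph. It is triangle-free by Lemma~\ref{lem:K6}. Each edge of $L$ gives a $K_5$ whose kite has an edge of $abc$ as a side or a diagonal, and different edges of $L$ give different kites. If $abc$ is facial, there are at most three such kites, and we are done.

So let $abc$ be non-facial, with $j\ge1$ diagonals. Then $L$ has at most $j$ edges crossing $abc$ and at most $3-j$ edges on each side. This settles the cases $j=1$ and $j=3$. Let $j=2$ and $ab\in E(P)$, so that $L$ has at most four edges. A cycle in $L$ would consist of the sides $xy,x'y'$ of two kites $abxy,abx'y'$ and of the edges crossing $ac$ and $bc$. Then $aycy'$ and $bxcx'$ are kites, and $cxy$ and $cx'y'$ bound faces. These six faces close up, so $n=7$, a contradiction.
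\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:trade}]
Take a frame $P$ with $G\subseteq\hP$ as in Lemma~\ref{lem:frame}. It has no separating $3$-cycle, and $\hP$ is $K_6$-free. Add the missing edges of $\hP$ to $G$ one at a time, and suppose that a step creates $c_t$ copies of $K_t$. The common neighbourhoods of the $c_3$ new triangles have $2c_4$ vertices and $3c_5$ edges in total. By Lemma~\ref{lem:link}, $3c_5\le5c_3$ and $3c_5\le\frac56\cdot2c_4$. So neither $5k_3-3k_5$ nor $5k_4-8k_5$ decreases, and we may assume that $G=\hP$.

By the definitions,
\[
5k_3-3k_5=15n-40+12q-(2\nu-5\psi_3),\qquad
5k_4-8k_5=5n-15+7q-(2\nu-5\psi_4).
\]
If $q\le n-3$, both bounds follow from Proposition~\ref{prop:key}. If $q=n-2$, it suffices to show that $\psi_3\le\frac25(\nu-1)$, since $\psi_4\le\psi_3$. If some diagonal $e$ has $A(e)=\emptyset$, this is Proposition~\ref{prop:key} for $\hP-e$. Otherwise $P$ is tame by Lemmas~\ref{lem:free} and~\ref{lem:irr}. Then $\nu=q\ge7$, and Lemma~\ref{lem:tamebound} gives $\psi_3\le\max\{2,q/3\}\le\frac25(q-1)$.

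For sharpness we extend the construction of Gollin et al.~\cite{GHMTZ} that is extremal in Theorem~\ref{thm:LL}. Let $M$ be the cube with one face split into two triangles. Then $\widehat M$ is $K_{2,2,2,2}$ minus an edge, and $(n,k_3,k_4,k_5)=(8,28,12,0)$. Consider frames with exactly two triangular faces $uvf$ and $uvg$ that share an edge. The following operations preserve this class.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Insert a vertex $x$ into $uvg$, join it to $u,v,g$, and delete $uv$ from the frame, so that $ufvx$ becomes a kite. In $\hP$ this adds a vertex adjacent to $u,v,f,g$. It increases $(n,k_3,k_4,k_5)$ by $(1,6,4,1)$ if $f$ and $g$ are adjacent, and by $(1,5,2,0)$ otherwise. The new triangular faces are $xgu$ and $xgv$, and $u,v$ are adjacent.
\item Paste $M$ into $uvg$ along a triangular face, identifying $uv$ with the common edge of the two triangular faces of $M$. The increase is $(5,27,12,0)$. The new triangular faces are $uvf$ and $uvg'$, where $f,g'$ are non-adjacent and have only $u,v$ as common neighbours.
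\end{enumerate}
Starting from $M$, apply (a) $k+1$ times and then (b) $c-1$ times. Finally merge the two triangular faces into a kite, which adds $(0,2,1,0)$. We obtain an optimal graph with
\[
(n,k_3,k_4,k_5)=(5c+k+4,\ 27c+6k+8,\ 12c+4k+3,\ k).
\]
Omitting (a) gives $(5c+3,\,27c+3,\,12c+1,\,0)$. In both cases the two bounds are attained.
\end{proof}

\section{Proofs of Theorem~\ref{thm:conn} for $r\le5$ and Theorem~\ref{thm:K6}}\label{sec:45}
\subsection{The extremal frames}

Let $n\ge7$ and $\ell=n-4$. Take vertices $p_0,p_1,x_0,\dots,x_{\ell+1}$, and read the subscripts of $p$ modulo two. The faces
\begin{equation}\label{eq:Dn}
x_{i-1}x_ix_{i+1}p_{i+1}\ \ (1\le i\le\ell),\qquad
p_0x_0p_1x_{\ell+1},\qquad x_0x_1p_1,\qquad x_\ell x_{\ell+1}p_\ell
\end{equation}
form a frame $P$ with $\tau=2$ and $\hP\cong D_n$. The graph $D_n-x_0x_{\ell+1}$ is a $4$-tree, so it has connectivity four. For $n\ge8$, the only common neighbours of $x_0$ and $x_{\ell+1}$ are $p_0$ and $p_1$. Hence
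\[
(k_3,k_4,k_5)=(6n-18,\,4n-14,\,n-4),\qquad \nu=1 .
\]
For $D_7\cong K_3\vee C_4$ we have $(k_3,k_4,k_5)=(25,16,4)$.

The graph $D_n-\{p_0,p_1\}$ stays connected when any two vertices are deleted. For two consecutive vertices use the cycle $x_0\cdots x_{\ell+1}$, and otherwise use the square of the path. As $x_0$ has five neighbours, $D_n$ has connectivity five.

\begin{lemma}\label{lem:Dn}
Let $P$ be a frame with $n\ge8$ such that $\hP$ is $5$-connected. If $q\ge2$ and $\nu\le1$, then $\hP\cong D_n$.
\end{lemma}

\begin{proof}
\emph{Step 1: finding a domino.} Some kite $abcd$ has an apex $w$. The triangles $wac$ and $wbd$ are non-facial. By Lemma~\ref{lem:conn}(ii) and symmetry, we may assume that $wa$ and $wb$ are diagonals. Then $wab$ is non-facial, so $|A(wa)|\ge2$ and $|A(wb)|\ge2$. The kites of $wa$ and $wb$ are different, so one of them has an apex.

Apply Lemma~\ref{lem:cross} to that kite, with this apex as $z'$. We get a tight domino $ufvg$, $ufzz'$ in which $v$ and $z'$ are adjacent. Rename $(g,u,f,z,v,z')$ as $(x_0,x_1,x_2,x_3,p_0,p_1)$. The triangle $x_1p_0p_1$ is non-facial and $x_1p_1\in E(P)$. Hence $p_0p_1$ is a diagonal of some kite $K$.

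\emph{Step 2: $K$ has no apex.} Each of $x_1,x_2$ has only one of $p_0,p_1$ as a $P$-neighbour. So they are not on $K$, and they belong to $A(p_0p_1)$. Suppose that $K$ has an apex $w$. By symmetry, $w\ne x_2$. By Lemma~\ref{lem:cross}, one of $x_2p_0,x_2p_1$ crosses an edge from $w$ to a vertex of $K$. The edge $x_2p_0$ is uncrossed, and $x_2p_1$ crosses $x_1x_3$. So $w=x_1$ and $K=p_1x_3p_0y$ for some $y$. Moreover, $K$ and $p_1x_3x_2x_1$ form a domino, so $p_1$ and $x_3$ are cubic.

Apart from the three known kites, the faces at $x_1,x_2,x_3,p_1$ are the triangle $p_0x_2x_3$ and the face with vertex set $\{x_0,x_1,p_1,y\}$. As $n\ge8$, the set $\{x_0,p_0,y\}$ separates $\hP$, a contradiction. Hence $K$ has no apex, and every other kite has one.

\emph{Step 3: extending the domino.} Consider paths $x_0x_1\cdots x_{\ell+1}$ in $P-\{p_0,p_1\}$ such that, for $1\le i\le\ell$, the vertex $x_i$ is cubic and $x_{i-1}x_ix_{i+1}p_{i+1}$ is a kite. Choose a longest one, allowing the names $p_0,p_1$ to be exchanged. Then $\ell\ge2$.

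Suppose that the third face at $x_\ell$ is a kite $x_\ell x_{\ell+1}yp_\ell$. It is not $K$, since $x_\ell$ is not on $K$, so it has an apex. The neighbours of $x_\ell$ form the $6$-cycle
\[
x_{\ell-2}\,x_{\ell-1}\,p_{\ell+1}\,x_{\ell+1}\,y\,p_\ell
\]
of $P$, so the apex is $x_{\ell-2}$, $x_{\ell-1}$ or $p_{\ell+1}$. In the first two cases, $x_{\ell-2}x_{\ell+1}$ or $x_{\ell-1}y$ is an edge. This edge and $p_0p_1$ are both drawn on the side of the $6$-cycle away from $x_\ell$, so they cross. Then $x_\ell$ is an apex of $K$, contrary to Step~2.

Hence $y$ is adjacent to $p_{\ell+1}$. The triangle $yx_{\ell+1}p_{\ell+1}$ is facial by Lemma~\ref{lem:conn}(ii), so $x_{\ell+1}$ is cubic. The vertex $y$ is none of $x_1,\dots,x_\ell$, whose $P$-neighbours are known. Also $y\ne x_0$, since otherwise the cycle $x_0\cdots x_{\ell+1}$ of $P$ would separate the adjacent vertices $p_0$ and $p_1$. So $x_{\ell+2}=y$ extends the path, a contradiction.

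Thus $x_\ell x_{\ell+1}p_\ell$ is a face, and by symmetry so is $x_0x_1p_1$. Now $x_0$ and $x_{\ell+1}$ are $P$-neighbours of both $p_0$ and $p_1$. By Lemma~\ref{lem:conn}(ii), they lie on $K$. We have found all faces in \eqref{eq:Dn}, and they close up.
\end{proof}

\begin{lemma}\label{lem:4tree}
Let $P$ be a frame with $n\ge5$, no separating $3$-cycle, $\tau=4$ and $\nu=0$. Then $\hP$ is a $4$-tree.
\end{lemma}

\begin{proof}
We use induction on $n$. The graph $\hP$ has $4n-10$ edges, so it is $K_5$ if $n=5$. For $n\ge6$ it is not $5$-connected. This is clear for $n=6$. For $n=7$ it would be $K_{1,2,2,2}$, which has no $K_5$, whereas $k_5=q=3$. For $n\ge8$, use Lemma~\ref{lem:Dn}.

So $P$ has a separating $4$-cycle $C=ufvg$. No chord of $C$ belongs to $P$, as there is no separating $3$-cycle. By Lemma~\ref{lem:disc}, each of the closed discs $R_1,R_2$ bounded by $C$ contains exactly two triangular faces. Each kite in $R_i$ has a vertex in the interior of $R_i$, so its apex lies in $R_i$.

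Suppose that $C$ has no chord in $\hP$. If both pairs $u,v$ and $f,g$ had a common $P$-neighbour inside $R_1$, it would be the same vertex, giving four triangular faces in $R_1$. So we may assume that $u,v$ have none. Add the edge $uv$ to $P\cap R_1$, outside $R_1$. The resulting frame $P'$ satisfies the hypotheses, so $\widehat{P'}$ is a $4$-tree. But each kite of $P'$ lies in a unique $K_5$, and this $K_5$ avoids the edge $uv$. So $uv$ lies in no $K_5$, which is impossible in a $4$-tree on at least five vertices.

Hence we may assume that $uv$ is a diagonal of a kite $uf'vg'$ in $R_1$. It divides $R_1$ into closed discs $R_f\ni f,f'$ and $R_g\ni g,g'$. As $R_1$ is not a face, we may assume that $g'\ne g$. The only edge that can join an interior vertex of $R_f$ or $R_g$ to a vertex outside that disc is $f'g'$. It follows that the apex of $uf'vg'$ is $g$ and that $f'=f$. Thus $fg$ is an edge, drawn in $R_2$.

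Now $V(C)$ is a clique, so the subgraph of $\hP$ induced by the vertices in $R_i$ is $4$-connected. It equals $\widehat{P_i}$, where $P_i$ consists of $P\cap R_i$ and the chord of $C$ outside $R_i$. Both frames $P_i$ satisfy the hypotheses. So $\hP$ is the union of two $4$-trees meeting in a $K_4$, and it is a $4$-tree.
\end{proof}

\subsection{The sharp bounds}

For a graph $G$ on $n$ vertices, define
\[
\df(G):=\bigl(6n-17-k_3(G),\ 4n-12-k_4(G),\ n-3-k_5(G)\bigr).
\]
We compare vectors coordinatewise. By (F2), every frame covered by Proposition~\ref{prop:key} satisfies
\begin{equation}\label{eq:def}
\df(\hP)\ge\Bigl(\frac\tau2-1\Bigr)(3,3,1)+\nu\Bigl(\frac35,\frac85,1\Bigr).
\end{equation}

\begin{proof}[\bf Proof of Theorem~\ref{thm:conn} for $r\in\{4,5\}$]
Let $G$ be $4$-connected with $n\ge9$, and take a frame $P$ with $G\subseteq\hP$. We apply \eqref{eq:def} in three cases.

If $\tau=0$, then either $P$ has a separating $4$-cycle and $\nu\ge10$ by Lemma~\ref{lem:disc}, or $\hP$ is $6$-connected and $\nu=n-2\ge7$ by Lemma~\ref{lem:conn}. By integrality, $\df(\hP)\ge(2,9,6)$.

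Let $\tau=2$. If $\nu\ge2$, then $\df(\hP)\ge(2,4,2)$. If $\nu\le1$, then $P$ has no separating $4$-cycle by Lemma~\ref{lem:disc}. So $\hP\cong D_n$ by Lemma~\ref{lem:Dn}, and $\df(\hP)=(1,2,1)$.

If $\tau\ge4$, then $\df(\hP)\ge(3,3,1)$. Equality in the last coordinate forces $\tau=4$ and $\nu=0$, and then $\hP$ is a $4$-tree by Lemma~\ref{lem:4tree}.

Thus $\df(G)\ge(1,2,1)$. Every edge of $D_n$ lies in a $K_4$, and every edge except $x_0x_{\ell+1}$ lies in a $K_5$. Every edge of a $4$-tree on $n$ vertices lies in a $K_5$. This gives statement (i) and the row $r=5$.

Now let $G$ have connectivity four. We claim that $\df(G)\ge(3,3,1)$. By (i), only the first coordinate needs proof. Every edge of $\hP$ lies in at least two triangles, so we are done if $G\ne\hP$. If $G=\hP$, then $P$ has a separating $4$-cycle. By Lemma~\ref{lem:disc}, $\nu\ge10$ if $\tau=0$, and $\nu\ge5$ if $\tau=2$. The claim follows from \eqref{eq:def}. Equality holds for the $4$-tree $D_n-x_0x_{\ell+1}$.
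\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:K6}]
The vector $\df$ is additive when two graphs are pasted along a triangle. The frame of $D_7$ has two triangular faces, and $\df(D_7)=(0,0,0)$. So a chain of $h$ copies of $D_7$ gives the lower bounds for $n=4h+3$. For other $n$, use $D_n$.

For the upper bounds we use induction, and we prove in addition that $\df(G)\ge(-1,0,0)$ for every $K_6$-free $1$-planar graph $G$ with $n\ge3$. This is clear for $n=3$. If $n\ge4$ and $G$ is not $3$-connected, then $G$ is the union of two smaller induced subgraphs $G_1,G_2$ with exactly two common vertices. Hence
\[
\df(G)=\df(G_1)+\df(G_2)+(5,4,1)\ge(3,4,1).
\]

So let $G$ be a spanning subgraph of $\hP$ for a frame $P$. If $\tau=0$, then $n\ge8$ by (F1) and (F2). For $n=8$ the frame is the cube, and $\df(\hP)=(-1,4,5)$. For $n\ge9$ the graph $\hP$ is $4$-connected, so $\df(G)\ge(1,2,1)$.

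Let $\tau>0$. Cut $P$ along all its separating $3$-cycles into frames $P_1,\dots,P_h$, and let $n_i,\tau_i,\nu_i$ refer to $P_i$. Then $\tau_i\ge2$ and $\df(\hP)=\sum_i\df(\widehat{P_i})$. By Lemma~\ref{lem:K6}, each $\widehat{P_i}$ is $K_6$-free or equal to $K_6$.

In the first case, \eqref{eq:def} gives $\df(\widehat{P_i})\ge(0,0,0)$. It gives $\df(\widehat{P_i})\ge(1,2,1)$ unless $\tau_i=2$ and $\nu_i=0$. In this exceptional case $\widehat{P_i}$ has $4n_i-9$ edges, so $n_i\ge7$. It is $5$-connected by Lemma~\ref{lem:disc}, so $n_i=7$ by Lemma~\ref{lem:Dn}.

In the second case, $\df(\widehat{P_i})=(-1,-3,-3)$, but $G$ misses an edge of $\widehat{P_i}$. So it misses at least four triangles, six copies of $K_4$ and four copies of $K_5$ of $\widehat{P_i}$. Among these, only the two triangular faces of $P_i$ can belong to another piece. Hence this piece contributes at least $(1,3,1)$ to $\df(G)$.

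It follows that $\df(G)\ge(0,0,0)$. Moreover, $\df(G)\ge(1,2,1)$ unless all $n_i$ equal seven, in which case $n=4h+3$.
\end{proof}

\section{Proof of Theorem~\ref{thm:conn} for $r=6$}\label{sec:6}

The \emph{radial graph} $\Rad(H)$ of a $2$-connected plane graph $H$ is its vertex--face incidence graph, a quadrangulation on $|E(H)|+2$ vertices. If $P$ is a frame with $\tau=0$ and colour classes $X,Y$, then $P=\Rad(H)$, where $H$ consists of $X$ and the diagonals with ends in $X$. We use the standard fact that a simple $2$-connected plane graph $H$ on at least four vertices is $3$-connected if and only if $\Rad(H)$ has no separating $4$-cycle; see~\cite{BGGMTW}.

\subsection{The upper bounds}

Let $n\ge19$. By Lemma~\ref{lem:frame}, it suffices to consider a frame $P$ such that $\hP$ is $6$-connected. By Lemma~\ref{lem:conn}, $P$ is tame, $k_5=0$, and every non-facial triangle consists of three diagonals. Each cubic vertex has six neighbours, so it lies on three kites. Its $P$-neighbours form a trivial triangle, and it is the only vertex on its side of that triangle. So there are exactly $n-b$ trivial triangles, and $\psi_3=\Psi$ in the notation of Section~\ref{sec:tame}.

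Call a part $T_i$ \emph{cubical} if $v_i+d_i=8$ and no triangular face of $P$ is a face of $T_i$. Let $s'$ be the number of parts that are not cubical.

\begin{lemma}\label{lem:k4six}
We have $k_4\le q+(n-b)+(s-s')$.
\end{lemma}

\begin{proof}
Let $K$ be a copy of $K_4$. No triangle contains exactly two diagonals, so the diagonals in $K$ form vertex-disjoint cliques. If they form a perfect matching, then all triangles of $K$ are facial, and $K$ is spanned by a kite. If some vertex $x$ is on no diagonal of $K$, then the three triangles of $K$ at $x$ are facial. By (F3), $x$ is cubic, and $x$ determines $K$. These two cases account for at most $q+n-b$ copies.

In the remaining case, all six edges of $K$ are diagonals. No two of them cross, since the sides of a kite are not diagonals. So $K$ has four regions, each bounded by a non-facial triangle. A region with a trivial boundary consists of three half-kites around a single cubic vertex. As $n>8$, the number $d$ of regions with an essential boundary is positive.

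Every other essential triangle has a non-cubic vertex outside $K$. By Lemma~\ref{lem:tame}(i), it lies in the closure of one of these $d$ regions. Hence $V(K)$ and the $4-d$ cubic vertices form the vertex set of a cubical part with $d$ holes. This part determines $K$: given one of its holes, the fourth vertex of $K$ is the only other vertex of the part with no $P$-neighbour on that hole.
\end{proof}

If $s=1$, then $s'=1$, and $\Psi=4-b\le2$ by the case $s=1$ in the proof of Lemma~\ref{lem:tamebound}. Hence $k_3\le5n-10$ and $k_4\le2n-4$. For $n\ge19$, these numbers do not exceed the values in Theorem~\ref{thm:conn}.

Assume from now on that $s\ge2$, and set
\[
w_i:=(2v_i-4-d_i)+9(b_i-4),\qquad W:=\sum_i w_i .
\]
The first term of $w_i$ counts the faces of $T_i$ that are not holes. So $w_i\ge0$ by Lemma~\ref{lem:leaf}. By \eqref{eq:sums} and \eqref{eq:Psi}, $W=2n-4-9\Psi$. We have $k_3=3n-8+2q+\Psi$, and Lemma~\ref{lem:k4six} gives $k_4\le n-3+q+\Psi-s'$. Therefore
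\begin{equation}\label{eq:six}
9k_3=47n-112-W-9\tau,\qquad 9k_4\le20n-49-W-9s'-\tfrac92\tau .
\end{equation}

Suppose that $\tau>0$, and let $T_i$ have a triangular face of $P$ as a face. The vertices of this face are non-cubic, and it shares at most one vertex with a hole. So $b_i\ge5$. Thus $W\ge9$, $s'\ge1$ and $\tau\ge2$. Now \eqref{eq:six} gives $9k_3\le47n-139$ and $9k_4\le20n-76$, which suffices. It remains to treat $\tau=0$.

\begin{lemma}\label{lem:weight}
Let $\tau=0$ and $s\ge2$, and let $T_i$ be a part that is not cubical. Then $w_i\ge13$. If $v_i+d_i\equiv0\pmod3$, then $w_i\ge17$.
\end{lemma}

\begin{proof}
This is clear if $b_i\ge6$, so let $b_i\le5$. The three vertices of a hole lie in one colour class of $P$. As $b_i\le5$, this is the same class $X$ for all holes of $T_i$. Let $Y$ be the other class, and write $P=\Rad(H)$ with $V(H)=X$. Then $H$ is $3$-connected. The boundaries of the holes are not trivial, so they are separating triangles of $H$. Cutting along them shows that $H_i:=H[X\cap V(T_i)]$ is $3$-connected.

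The faces of $H_i$ correspond to the holes and to the vertices of $Y\cap V(T_i)$. By Euler's formula, $v_i+d_i=|E(H_i)|+2$. Since $T_i$ is not cubical, $H_i\not\cong K_4$. Hence $|E(H_i)|\ge8$ and $v_i+d_i\ge10$.

Each triangle of $H_i$ is trivial or bounds a hole, so it bounds a face of $H_i$. Suppose that all vertices of $Y\cap V(T_i)$ are cubic. Then $H_i$ is a triangulation other than $K_4$ with no separating triangle. So it has at least six vertices, all of degree at least four. A vertex of $X$ has the same degree in $H$ as in $P$, so this contradicts $b_i\le5$.

Therefore the holes use at most $b_i-1$ vertices in total. So either $b_i=4$ and $d_i=1$, or $b_i=5$ and $d_i\le4$. In both cases $w_i\ge2(v_i+d_i)-7$, and the lemma follows.
\end{proof}

By \eqref{eq:sums}, $n-5=\sum_i(v_i+d_i-5)$, and each cubical part contributes three to this sum. If $n\not\equiv2\pmod3$, it follows that $s'\ge1$ and $W\ge13$. If $n\equiv0\pmod3$, then either $s'\ge2$, or the only part that is not cubical has $v_i+d_i\equiv0\pmod3$. In both cases $W\ge17$. Substituting in \eqref{eq:six} proves all the upper bounds for $r=6$.

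\subsection{The construction}

Let $H$ be a $3$-connected plane graph with $m=n-2$ edges. Then $G=\widehat{\Rad(H)}$ is an optimal $1$-planar graph, and it is $6$-connected by Lemma~\ref{lem:conn}(i). Suppose that $H$ has $f$ triangular faces and at least $y$ vertices of degree three. As in~\cite{LL}, count the cliques that come from the kites, from the cliques of $H$, and from these faces and vertices. This gives
\begin{equation}\label{eq:lower}
k_3(G)\ge4m+k_3(H)+y,\qquad k_4(G)\ge m+k_4(H)+f+y .
\end{equation}

Write $n=3v-4+2j$ with $j\in\{0,1,2\}$, and put
\[
c=\fl{(2v-4)/3}=\fl{(2n-4j-4)/9}.
\]
An Apollonian network on $v-c$ vertices has $2(v-c)-4\ge c$ faces. Paste a copy of $K_4$ into each of $c-1$ of them. Into one more, paste a wheel with $3+j$ spokes along a triangular face. The resulting plane graph $H$ is $3$-connected and has $3v-6+2j=n-2$ edges. Let $y$ count the new vertices, all of which have degree three. They have degree six in $G$, so $G$ has connectivity exactly six.

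We follow the quantities $k_3(H)+y-m$ and $k_4(H)+f+y-m$ during the construction. They start at $-2$ and $-1$. Pasting a $K_4$ increases both by one. Pasting a wheel with $p\ge4$ spokes adds $2p-3$ edges, $p-1$ triangles, $p-2$ triangular faces and $p-2$ vertices, so it changes them by $0$ and $-1$. With $\varepsilon=\min\{j,1\}$, the inequalities \eqref{eq:lower} become
\[
k_3(G)\ge5n-12+c-\varepsilon,\qquad k_4(G)\ge2n-5+c-2\varepsilon .
\]
For $j=0,1,2$, these are the values in the table for $n\equiv2,1,0\pmod3$, respectively. This completes the proof of Theorem~\ref{thm:conn}.\qed

\medskip
We have not classified the extremal graphs for $r=6$ or treated the orders $n\le18$ in that case. The exact maxima in Theorem~\ref{thm:trade} for arbitrary pairs $(n,k)$ also remain to be found.

\section*{Declaration on the use of AI}
This manuscript, including its proofs, was produced by an AI system. No proof relies on a computer calculation.

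\begin{thebibliography}{99}

\bibitem{ABK} M. J. Alam, F. J. Brandenburg and S. G. Kobourov, Straight-line grid drawings of 3-connected 1-planar graphs, in: Graph Drawing 2013, Lecture Notes in Comput. Sci. 8242, Springer, 2013, 83--94.

\bibitem{AC} N. Alon and Y. Caro, On the number of subgraphs of prescribed type of planar graphs with a given number of vertices, in: Convexity and Graph Theory, North-Holland Math. Stud. 87, 1984, 25--36.

\bibitem{BSW} R. Bodendiek, H. Schumacher and K. Wagner, Bemerkungen zu einem Sechsfarbenproblem von G. Ringel, Abh. Math. Sem. Univ. Hamburg 53 (1983), 41--52.

\bibitem{BGGMTW} G. Brinkmann, S. Greenberg, C. Greenhill, B. D. McKay, R. Thomas and P. Wollan, Generation of simple quadrangulations of the sphere, Discrete Math. 305 (2005), 33--54.

\bibitem{GHMTZ} J. P. Gollin, K. Hendrey, A. Methuku, C. Tompkins and X. Zhang, Counting cliques in 1-planar graphs, European J. Combin. 109 (2023), 103654; arXiv:2109.02906.

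\bibitem{HS} S. L. Hakimi and E. F. Schmeichel, On the number of cycles of length $k$ in a maximal planar graph, J. Graph Theory 3 (1979), 69--86.

\bibitem{HZ} Y. Huang and L. Zhang, The maximum number of $k$-cliques of 7-connected 1-planar graphs, arXiv:2605.06378.

\bibitem{LL} S. Li and L. Lian, Counting cliques in optimal 1-planar graphs, arXiv:2611.27562.

\bibitem{Ri} G. Ringel, Ein Sechsfarbenproblem auf der Kugel, Abh. Math. Sem. Univ. Hamburg 29 (1965), 107--117.

\bibitem{Wo} D. R. Wood, On the maximum number of cliques in a graph, Graphs Combin. 23 (2007), 337--352.

\bibitem{XC} W. Xu and A. Chang, The spectral radius of 1-planar graphs without complete subgraphs, arXiv:2512.12909.

\end{thebibliography}
\end{document}
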